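\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec
\def\R{{\mathbb R}}
\def\Sb{{\mathbb S}}
\def\A{{\mathbb A}}
\def\g{{\bf g}}
\def\Pp{{\bf P}}
\def\Pq{{\bf\Pi}}
\def\tB{{\sf B}}
\def\tC{{\sf C}}
\def\tX{{\sf X}}
\def\tT{{\sf T}}
\def\la{\lambda}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Pf{\noindent{\bf Proof:}\hspace{3mm}}
\def\QED{\hfill$\square$\medskip}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[Essential bi-conformal transformations]
{Essential bi-conformal transformations of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bi-conformal transformation multiplies each of two complementary orthogonal
projectors of a metric by its own factor. A group of such transformations is
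{\em essential} if no rescaling of the projectors turns it into a group of
isometries. We classify all smooth closed manifolds with an essential
bi-conformal group, for definite projectors of ranks $p,q\geq3$. There are
exactly three families: bundles of spheres with a M\"obius connection of
special holonomy, Hopf manifolds, and flat manifolds with a hyperbolic
automorphism. The last family exists only when $p/q$ is $1$, $2$ or $1/2$. This
is the bi-conformal counterpart of the Ferrand--Obata theorem. It requires no
assumption of integrability, analyticity or recurrence, and it covers discrete
groups. Outside the first two families, all bi-conformal vector fields are
Killing vectors of a single rescaled metric. The only closed manifold with the
maximum number of bi-conformal vector fields is $S^p\times S^q$.
\end{abstract}

\section{Introduction}
A basic question about any symmetry of a metric is whether it is merely an
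isometry of a related metric. For conformal motions of spacetimes the local
form of this question was studied in \cite{DF,HS}. In Riemannian signature the
global answer is the theorem conjectured by Lichnerowicz and proved by Ferrand
and Obata \cite{FERRAND,OBATA}: the conformal group of a closed manifold
preserves a metric of the conformal class, unless the manifold is conformal to
a round sphere.

Garc\'{\i}a-Parrado and Senovilla \cite{GS} introduced {\em bi-conformal
transformations}, which rescale the two terms of an orthogonal decomposition
$\g=\Pp+\Pq$ independently. When the ranks $p$, $q$ of the projectors are at
least three, they proved that the generators span a Lie algebra of dimension at
most
\be
N=\frac12(p+1)(p+2)+\frac12(q+1)(q+2),\label{N}
\ee
and that double-twisted products of flat metrics reach this bound locally.
Their proposition 4.1 shows that, near a point where it does not vanish, a
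bi-conformal vector field is a Killing vector of a rescaled metric. The
integrability conditions and the local characterization of the maximal spaces
were then obtained in \cite{GP}. These results are local, and they do not say
which manifolds have bi-conformal symmetries that cannot be made isometric.

Here we answer that question for closed manifolds and definite projectors of
ranks at least three (theorem \ref{main}). In place of the single exception of
conformal geometry there are three families. The first consists of sphere
bundles over an arbitrary base. It depends on free functions, and its members
are in general not even locally double-twisted products. The second consists of
Hopf manifolds. The third consists of flat manifolds, on which the essential
symmetries are Anosov diffeomorphisms and are not generated by vector fields.
We assume neither that the two distributions are integrable nor anything about
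the dynamics. Nothing similar holds for a projector of rank one (section
\ref{examples}). Projectors of rank two and indefinite projectors are not
treated.

The closest earlier result is that of Frances \cite{FRANCES}, who extended the
Ferrand--Obata theorem to regular parabolic geometries of real rank one. From
that paper we take the method of reading the dynamics of automorphisms from the
developments of curves, and the use of half-lines in lemma \ref{move}.
Bi-conformal geometry is parabolic of real rank two, so a sequence of
transformations can shrink one distribution while it preserves or stretches the
other. Most of our work concerns this phenomenon. In rank at least three there
are many curved essential examples \cite{FRANCES2,ERICKSON,ALDAPE}. For
conformal Lorentzian geometry, which also has rank two, flatness theorems in
the analytic category can be found in \cite{MP,FM}. Uniformly quasiconformal
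Anosov diffeomorphisms were classified in \cite{KS,FANG,ZHANG} assuming
transitivity or an invariant volume. Those theorems are related to our third
family; we have a smooth splitting but neither of those hypotheses.

Section \ref{prelim} fixes the notation and describes two bundles of spheres
attached to the projectors. The classification is stated in section
\ref{essential}. Section \ref{sequences} sorts sequences of transformations
into types, and the possible combinations of types are analyzed in sections
\ref{both}, \ref{one} and \ref{hyperbolic}. Consequences for vector fields are
drawn in section \ref{fields}, and section \ref{examples} contains examples.

\section{Preliminaries}
\label{prelim}
Throughout, $V$ is a closed connected smooth manifold of dimension $n$ with a
metric $\g=\Pp+\Pq$. Here $\Pp$ and $\Pq$ are the covariant forms of smooth
complementary orthogonal projectors onto distributions $E_1$ and $E_2$ of ranks
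$p,q\geq3$. We assume that $\g$ is definite on each $E_i$. The signs of $\Pp$
and $\Pq$ play no role, so we take $\g$ Riemannian. The indexes $i,j$ always
satisfy $\{i,j\}=\{1,2\}$. Paths are piecewise smooth, and convergence of paths
means $C^1$ convergence on each piece. The letter $C$ denotes various
constants.

\begin{defi}
A diffeomorphism $f$ is bi-conformal if $f^*\Pp=\la_1^2\Pp$ and
$f^*\Pq=\la_2^2\Pq$ for positive functions $\la_i=\la_i(f,\cdot)$. The group of
all bi-conformal diffeomorphisms of $V$, with the $C^\infty$ topology, is
denoted by $G$. It is {\em essential} if it preserves no rescaled metric
$e^{2u}\Pp+e^{2v}\Pq$ with $u,v\in C^\infty(V)$.
\end{defi}
The same equations define bi-conformal equivalence between two manifolds.

\subsection{Vorticity, shear and leaves}
For sections $X,X'$ of $E_i$, let $\omega_i(X,X')$ be the $E_j$-component of
$[X,X']$. For a section $Y$ of $E_j$, the restriction of $\pounds_Y\g$ to $E_i$
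is tensorial in $Y$. Let $\sigma_i(Y)$ be the trace-free part of the
corresponding endomorphism of $E_i$. The {\em vorticity} $\omega_i$ and the
{\em shear} $\sigma_i$ are tensors which do not change under rescalings. Hence,
for $f\in G$,
\be
|\omega_i|(x)=\la_i^2\la_j^{-1}\,|\omega_i|(fx),\qquad
|\sigma_i|(x)=\la_j\,|\sigma_i|(fx).\label{weights}
\ee
If a map $\Psi(s,t)$ has $\partial_s\Psi\in E_i$ and $\partial_t\Psi\in E_j$,
then
\be
\partial_t|\partial_s\Psi|^2=
(\pounds_{\partial_t\Psi}\g)(\partial_s\Psi,\partial_s\Psi).\label{slide}
\ee
Thus sliding along $E_j$ for a length at most $l$ distorts lengths in $E_i$ by
a factor at most $e^{Cl}$, and it is conformal on $E_i$ if $\sigma_i=0$.

An {\em $E_i$-path} is a path tangent to $E_i$. The {\em leaf} $L_i(x)$ is the
set of endpoints of $E_i$-paths from $x$; it need not be an integral manifold.
The projection of the Levi-Civita connection onto $E_1$ and $E_2$ is a
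connection whose geodesics stay tangent to $E_i$ if they start so. The inverse
function theorem then gives $\ep_1>0$ with the following property. Two points
at distance less than $\ep_1$ are joined by a short $E_2$-geodesic followed by
a short $E_1$-geodesic. Both depend continuously on the two points, and both
are constant if the points coincide. We call this the {\em standard path}. In
particular, a nonempty subset of $V$, or of its universal cover, which is a
union of $E_1$-leaves and also of $E_2$-leaves is the whole manifold.

\subsection{The two bundles of spheres}
The following proposition is a special case of known results.

\begin{prop}\label{cartan}
There are bundles $\Sb_1$, $\Sb_2$ over $V$, with fibres the conformal spheres
$S^p$, $S^q$, each with a M\"obius connection and a section $o_i$, such that:

\noindent (i) $\nabla o_i$ vanishes on $E_j$ and maps $E_i$ conformally onto
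the tangent space of the fibre at $o_i$;

\noindent (ii) $G$ acts on $\Sb_i$ by M\"obius maps
$m_i(f,x):\Sb_{i,x}\to\Sb_{i,fx}$ which preserve the connection and $o_i$;

\noindent (iii) $G$ is a Lie group, and a sequence $f_k\in G$ has a convergent
subsequence if, for some points $x_k$, the maps $m_1(f_k,x_k)$ and
$m_2(f_k,x_k)$ are uniformly Lipschitz.
\end{prop}
\Pf The conformal classes on $E_1$ and $E_2$ form a
$CO(p)\times CO(q)$-structure. The prolongation of a direct sum is the sum of
the prolongations. Hence for $p,q\geq3$ the full prolongation is the
$|1|$-graded algebra
${\mathfrak g}={\mathfrak{so}}(p+1,1)\oplus{\mathfrak{so}}(q+1,1)$.
Equivalently, $H^1({\mathfrak g}_-,{\mathfrak g})$ vanishes in positive
homogeneity. Under this condition Tanaka's theorem
\cite[theorem 3.1.14]{CS} gives an equivalence of categories between such
structures and normal Cartan geometries modelled on $S^p\times S^q$. The
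bundles $\Sb_i$ are associated with the Cartan bundle through the two factors
of the model, and the base point of the model gives $o_i$. This yields (i) and
(ii). A point of the Cartan bundle is a pair of M\"obius maps from the model
spheres to the fibres, respecting the base points. The group $G$ preserves a
parallelism of this bundle, so it is a Lie group acting freely and properly on
it (see \cite[chapter I, section 3]{KOB}). This gives (iii).\QED

We choose a smooth family of unit round metrics on the fibres, and we rescale
$\Pp$ and $\Pq$ so that each $\nabla o_i$ is an isometry on $E_i$. Then
$df|_{E_i}$ is identified with the derivative of $m_i(f,x)$ at $o_i$, whose
norm is $\la_i(f,x)$. Let $R_i$ be the curvature of $\Sb_i$, with values in the
M\"obius vector fields of the fibre. Let $\tau_\ga$ be parallel transport along
$\ga$, in either bundle. If $\ga$ has length $l$, then $\tau_\ga$ is
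$e^{Cl}$-bi-Lipschitz. If $\ga$ is moreover a loop, $\tau_\ga$ moves points by
at most $Cl^2$.

The {\em developments} of a path $\ga$ starting at $x$ are the paths
$$
\delta_i(t)=\tau_{\ga|[0,t]}^{-1}\,o_i(\ga(t))\in\Sb_{i,x}.
$$
Thus $\ga$ is an $E_i$-path exactly when $\delta_j$ is constant. By (i), $\ga$
and the transports along it are recovered from $(\delta_1,\delta_2)$ by solving
an ordinary differential equation. The solution continues as long as $\ga$ has
finite length. A pair of paths starting at $(o_1,o_2)$ is {\em realized} if the
solution exists on the whole interval. We shall use three immediate facts.

\begin{itemize}
\item[(D1)] There is $\ep_0>0$ such that a pair of total length $l\leq\ep_0$ is
realized by a path of length at most $2l$, and a path of length $l\leq\ep_0$
has developments of length at most $2l$.
\item[(D2)] Being realized is an open condition. The path and its transports
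depend continuously on $x$ and on the pair, and smoothly in smooth families.
\item[(D3)] For $f\in G$, the path $f\ga$ has developments
$m_i(f,x)\circ\delta_i$, and
\be
m_i(f,\ga(1))=\tau_{f\ga}\circ m_i(f,x)\circ\tau_\ga^{-1}.\label{transport}
\ee
\end{itemize}

\section{Essential bi-conformal groups}
\label{essential}
\begin{defi}\label{families}
(a) A {\em M\"obius bundle} is a bundle of conformal spheres $S^p$, with a
M\"obius connection, over a closed Riemannian $q$-manifold. Here $E_1$ is
vertical with the conformal structure of the fibres, and $E_2$ is horizontal
with that of the base. The bundle is {\em special} if, in some stereographic
coordinate $\zeta$ on a fibre, its holonomy group commutes with the dilations
$\zeta\mapsto e^t\zeta$, or with the translations $\zeta\mapsto\zeta+tv$ along
one vector $v\neq0$.

\noindent (b) A {\em Hopf manifold} is a quotient of
$(\R^p\times\R^q)\setminus\{0\}$ by a subgroup of $CO(p)\times CO(q)$ which
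acts freely and properly discontinuously and contains a contraction of $\R^n$.

\noindent (c) A {\em flat Anosov manifold} is a closed manifold
$(\R^p\times\R^q)/\Gamma$, where $\Gamma$ consists of pairs of Euclidean
isometries and is normalized by a pair of similarities, one contracting and the
other expanding.

\noindent In (b) and (c), the distributions and their conformal structures are
those of the two factors.
\end{defi}

\begin{theo}\label{main}
Let $V$ be closed and connected, with definite projectors of ranks $p,q\geq3$.
The following conditions are equivalent.

\noindent (1) The bi-conformal group $G$ is essential.

\noindent (2) $G$ is not compact.

\noindent (3) Up to interchanging the projectors, $V$ is bi-conformally
equivalent to a special M\"obius bundle, a Hopf manifold or a flat Anosov
manifold.
\end{theo}

If $G$ is compact, averaging $\Pp$ and $\Pq$ gives an invariant rescaled
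metric. Thus (1) implies (2). If $G$ preserves a rescaled metric, the $\la_i$
are bounded away from zero on $G\times V$. This fails in each family. In (a),
the one-parameter group commuting with the holonomy extends by parallel
transport to a flow which is M\"obius on the fibres and preserves the
connection. In (b) we use the flow $(x,y)\mapsto(e^{-t}x,y)$ at its fixed
points, and in (c) the powers of the given pair of similarities. Thus (3)
implies (1). Sections \ref{sequences}--\ref{hyperbolic} prove that (2) implies
(3).

\section{Sequences of bi-conformal transformations}
\label{sequences}
A M\"obius map $m$ between unit spheres extends to the unit balls. With
$\xi=m^{-1}(0)$, it satisfies on the sphere \cite{RAT}
\be
|m'(\zeta)|=\frac{1-|\xi|^2}{|\zeta-\xi|^2},\qquad
|m\zeta-m\eta|^2=|m'(\zeta)|\,|m'(\eta)|\,|\zeta-\eta|^2.\label{mobius}
\ee
After passing to a subsequence, a sequence $m_k$ either converges to a M\"obius
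map, or has a {\em repelling point} $r=\lim m_k^{-1}(0)$ and an {\em attracting
point} $a=\lim m_k(0)$ on the spheres. In the second case $m_k\to a$ locally
uniformly away from $r$.

Consider a sequence $(f_k,x_k)$ in $G\times V$. After passing to a subsequence,
$x_k$ and $f_kx_k$ converge and, in local trivializations, the above
alternative holds for $m_k=m_i(f_k,x_k)$, $i=1,2$. Since $m_k$ preserves $o_i$,
there are four possibilities for each $i$:
\begin{center}
\begin{tabular}{lll}
type $\tB$ & $m_k$ converges & $\la_i$ has a positive limit,\\
type $\tC$ & $r_i\neq o_i$, $a_i=o_i$ & $\la_i\to0$,\\
type $\tX$ & $r_i=o_i$, $a_i\neq o_i$ & $\la_i\to\infty$,\\
type $\tT$ & $r_i=o_i$, $a_i=o_i$. &
\end{tabular}
\end{center}
Here $\la_i$ stands for $\la_i(f_k,x_k)$. Type $\tT$ is that of the powers of a
translation at infinity. The {\em type} of $(f_k,x_k)$ is the pair of its two
types. Passing to the inverse sequence $(f_k^{-1},f_kx_k)$ interchanges $\tC$
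and $\tX$. In type $\tC$, (\ref{mobius}) shows that $|m_k'|/\la_i$ is bounded
above and below on every compact set not containing $r_i$.

\begin{lem}\label{move}
(i) If each of the two types of $(f_k,x_k)$ is $\tB$ or $\tC$, then $x_k$ can
be replaced by its limit $x$ without changing the types or the repelling
points.

\noindent (ii) If the $i$th type is $\tT$, there is a sequence $(f_k,x_k')$
with the same $j$th type, whose $i$th type is $\tC$ with $d(r_i,o_i)<\ep_0$.
\end{lem}
\Pf (i) Join $x_k$ to $x$ by a minimizing geodesic $\ga_k$. Its developments
shrink to the points $o_i$, near which the $|m_k'|$ are bounded. So the length
of $f_k\ga_k$ tends to zero, and (\ref{transport}) applies.

(ii) Use stereographic projection from $o_i$ on both spheres. Then $m_k$ is a
similarity, and $|m_k\zeta|$ is a multiple of $|\zeta-\zeta_k|$ for some
$\zeta_k$. Fix a large $R$ and choose unit vectors $v_k$ with
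$v_k\cdot\zeta_k\leq0$. The half-line $\{tv_k:t\geq R\}$, run from infinity, has
spherical length at most $2/R$. By (D1) it is realized by an $E_i$-path $\ga_k$
from $x_k$ to a point $x_k'$. Its image under $m_k$ is a half-line whose point
nearest to the origin is $m_k(Rv_k)$. This point tends to infinity, because
$r_i=a_i=\infty$. Hence the length of $f_k\ga_k$ tends to zero.

Pass to a subsequence along which $v_k$, $x_k'$ and the transports converge,
and use (\ref{transport}). In $\Sb_j$ the transports preserve $o_j$, so the
$j$th type does not change. In $\Sb_i$ the limit of $\tau_{\ga_k}$ sends
$\infty$ to the new repelling point and $R\lim v_k$ to $o_i$. These points are
distinct, and they are close if $R$ is large.\QED

\begin{lem}\label{curv}
Suppose that the $i$th type of $(f_k,x)$ is $\tC$.

\noindent (i) If $v,w\in T_xV$ and $|df_kv|\,|df_kw|/\la_i\to0$, then
$R_i(v,w)=0$.

\noindent (ii) If $\ga$ is a loop at $x$ and
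${\rm length}(f_k\ga)^2/\la_i\to0$, then $\tau_\ga$ is the identity of
$\Sb_{i,x}$.
\end{lem}
\Pf The map $m_k$ takes $R_i(v,w)$ to $R_i(df_kv,df_kw)$. At a point
$\zeta\neq r_i$ it multiplies norms by a factor comparable to $\la_i$, which
gives (i). For (ii), suppose that $\zeta$ and $\tau_\ga\zeta$ differ from
$r_i$. By (\ref{mobius}) and (\ref{transport}),
$$
\la_i\,|\tau_\ga\zeta-\zeta|\leq C\,|\tau_{f_k\ga}m_k\zeta-m_k\zeta|
\leq C\,{\rm length}(f_k\ga)^2 .
$$
Hence $\tau_\ga\zeta=\zeta$.\QED

\begin{lem}\label{leaf}
Suppose that the $i$th type of $(f_k,x)$ is $\tC$ and that $\la_j$ is bounded
away from zero. Put $\A=\Sb_{i,x}\setminus\{r_i\}$.

\noindent (i) There is an injective conformal immersion $\iota:\A\to V$,
tangent to $E_i$, such that every path $\delta$ in $\A$ starting at $o_i$ is
the development of $\iota\circ\delta$. The hypotheses hold again at each
$z\in\iota(\A)$, with a repelling point $r_i(z)$ which is parallel along
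$\iota(\A)$.

\noindent (ii) Either $L_i(x)=\iota(\A)$, or $\iota$ extends to a conformal
embedding of $\Sb_{i,x}$ with image $L_i(x)$. We call the leaf a {\em plane} in
the first case and a {\em sphere} in the second.

\noindent (iii) The following are equivalent: the leaf is a sphere;
$\iota(\A)$ has finite intrinsic diameter; $d(r_i(z),o_i)<\ep_0$ for some
$z\in\iota(\A)$. If they hold, some sequence has $i$th type $\tT$.
\end{lem}
\Pf (i) For a path $\delta$ in $\A$ starting at $o_i$, the length of
$m_k\delta$ is $O(\la_i)$. For large $k$ it is therefore realized by an
$E_i$-path from $f_kx$. Applying $f_k^{-1}$, we see that $\delta$ is realized
by an $E_i$-path $\ga$ from $x$, and that $f_k\ga$ has length $O(\la_i)$. By
(\ref{transport}) the hypotheses hold at each point of $\ga$, with the
transported repelling point. By (\ref{weights}) and lemma \ref{curv}, both
$\omega_i$ and $R_i|_{E_i\times E_i}$ vanish at these points.

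Let $Q$ be the manifold of M\"obius maps $u:\Sb_{i,x}\to\Sb_{i,z}$, $z\in V$.
The horizontal lift of $E_i$ to $Q$ is an Ehresmann connection for the
submersion $u\mapsto u^{-1}(o_i)$ onto $\Sb_{i,x}$. Its curvature consists of
$\omega_i$ and $R_i|_{E_i\times E_i}$. We have shown that every path in $\A$
from $o_i$ has a horizontal lift starting at the identity, and that the
curvature vanishes along this lift. The lifts of the straight segments from
$o_i$ in the affine space $\A$ define a smooth section $u:\A\to Q$. As in the
usual proof of the Frobenius theorem, the vertical part of a variation of these
lifts obeys a linear differential equation whose source is the curvature. So it
vanishes, and $u$ is horizontal. Let $\iota$ be its projection to $V$. If
$\iota(\zeta)=\iota(\eta)$, then lemma \ref{curv}(ii) gives $u(\zeta)=u(\eta)$,
and so $\zeta=\eta$.

(ii) If no $E_i$-path from $x$ has a development which reaches $r_i$, then
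$L_i(x)=\iota(\A)$. Otherwise, stop such a path at the first time this happens.
Its lift ends at a point $u_*=\lim u(\zeta_l)$, with $\zeta_l\to r_i$. Lifting
short geodesic segments from $r_i$, starting at $u_*$, gives a smooth local
section. The segment from $r_i$ to $\zeta$ is a limit of paths in $\A$ from
$\zeta_l$ to $\zeta$. By continuity of lifts, the local section agrees with $u$
away from $r_i$. Thus $u$ extends horizontally to the sphere, and $\iota$
extends to a conformal immersion with image $L_i(x)$. If
$\iota(r_i)=\iota(\zeta)$ with $\zeta\in\A$, the two germs of integral
manifolds would coincide, against the injectivity on $\A$.

(iii) If the leaf is a sphere, the diameter is finite. If the diameter is
finite, the maps $u(\zeta)$ are uniformly Lipschitz. They send $r_i$ and
$\zeta$ to $r_i(\iota\zeta)$ and $o_i$. Hence there are points
$z_l\in\iota(\A)$ with $d(r_i(z_l),o_i)\to0$. If $d(r_i(z),o_i)<\ep_0$ at one
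point, then by (D1) some development reaches $r_i$, and the leaf is a sphere.
Finally, if $k_l$ grows fast enough, the sequence $(f_{k_l},z_l)$ has repelling
point $o_i$ and $\la_i\to0$. Its $i$th type is then $\tT$.\QED

\section{Contraction of both projectors}
\label{both}
\begin{theo}\label{product}
If some sequence has type $(\tC,\tC)$, then $V$ is bi-conformally equivalent to
$S^p\times S^q$.
\end{theo}
\Pf By lemma \ref{move} we may take a fixed base point $x$. After passing to a
subsequence and interchanging the projectors, we may assume $\la_2\leq\la_1$.
Call a path $\ga$ from $x$ {\em good} if $\delta_i$ avoids $r_i$ for $i=1,2$.
Then $f_k\ga$ has length $O(\la_1)$. By (\ref{transport}), the type at $\ga(1)$
is again $(\tC,\tC)$, with repelling points $\tau_\ga r_i$.

A path in a sphere of dimension at least two can be perturbed so as to miss a
point. By (D2), every path from $x$ is therefore a limit of good paths. So the
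type is $(\tC,\tC)$ on a dense set, and lemma \ref{curv}(i) gives
\be
R_2(v,\cdot)=0\quad\mbox{on $V$, for all } v\in E_2.\label{basic}
\ee
Short paths from $x$ are good. Hence every loop at $x$ can be approximated by a
loop $\ell$ made of a good path followed by the reverse of a short good path.
The length of $f_k\ell$ is $O(\la_1)$, so $\ell$ is null-homotopic. By lemma
\ref{curv}(ii), $\tau_\ell$ is the identity on $\Sb_{1,x}$. On $\Sb_{2,x}$ it
fixes $r_2$, because both good paths carry $r_2$ to the repelling point at
their common end. It is also unipotent in $O(q+1,1)$, being conjugate to the
maps $\tau_{f_k\ell}$, which tend to the identity. A unipotent similarity is a
translation. Passing to the limit, we find that $V$ is simply connected, that
$\Sb_1$ has trivial holonomy, and that the holonomy of $\Sb_2$ consists of
translations fixing $r_2$.

Trivialize $\Sb_1$ by parallel transport. Then $o_1$ becomes a submersion
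$V\to S^p$, with kernel $E_2$ and conformal on $E_1$. It is a fibre bundle, and
its fibres are connected and simply connected because $p\geq3$. By
(\ref{basic}), $\Sb_2$ with its connection is the pull-back of a bundle
${\cal S}\to S^p$ with connection. The section $o_2$ defines a map
$V\to{\cal S}$ over $S^p$. On each compact fibre it is a conformal local
diffeomorphism to $S^q$, and hence a diffeomorphism. It takes $E_1$ to the
horizontal distribution. It remains to prove that ${\cal S}$ is flat.

Since the holonomy consists of translations, the curvature of ${\cal S}$ is a
2-form $K$ on $S^p$ with values in a fixed Euclidean space $\R^q$. Suppose that
$K\not\equiv0$. Then $r_2$ is the only fixed point of the holonomy, so each
$f_k$ preserves the parallel section it defines. If $\bar f_k$ is the M\"obius
map induced on $S^p$, we get $\bar f_k^*K=B_kK$ with $B_k\in CO(q)$ constant.
The measure $\nu=|K|^{p/2}\,d{\rm vol}$ depends only on the conformal class of
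$S^p$. Comparing total masses shows that $B_k$ is orthogonal, so $\bar f_k$
preserves $\nu$. But $\bar f_k$ tends to a constant away from $r_1$, and $\nu$
has no atoms. Hence $\nu=0$, a contradiction.\QED

\section{Contraction of one projector}
\label{one}
In this section we assume that no sequence has type $(\tC,\tC)$. By lemma
\ref{move}(ii), no sequence has both types in $\{\tC,\tT\}$. Passing to
inverses, none has both types in $\{\tX,\tT\}$. Thus $\tT$ can only occur
together with $\tB$. Moreover, $\la_i\to0$ forces type $\tC$ or $\tT$, so there
is $c_0>0$ such that
\be
\max(\la_1,\la_2)\geq c_0\quad\mbox{on }G\times V.\label{lower}
\ee

\subsection{The basin of a sequence}
Let $(f_k,x)$ have type $(\tC,\tB)$. Consider the set of points $z$ at which
$(f_k,z)$ has type $(\tC,\tB)$ without passing to a further subsequence. Let
$U$ be its connected component containing $x$. For $z\in U$, let
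$r(z)\in\Sb_{1,z}$ be the repelling point, and put
$$
\phi(z)=\lim f_kz,\qquad \phi_z=\lim m_2(f_k,z),\qquad
\mu(z)=\lim\la_2(f_k,z).
$$
By (\ref{lower}), $\mu\geq c_0$.

\begin{prop}\label{basin}
(i) $U$ contains a ball about each of its points $z$. The radius can be chosen
in terms of a positive lower bound for $d(r(z),o_1)$ and an upper bound for the
Lipschitz constant of $\phi_z$. The map $\phi$ is smooth, and $f_k\to\phi$ in
$C^1$ on compact subsets of $U$.

\noindent (ii) $M=\phi(U)$ is a compact integral manifold of $E_2$. The map
$\phi:U\to M$ is a fibre bundle, and $E_2$ is a complete connection on it. On
$E_2$, $d\phi$ is conformal with factor $\mu$.

\noindent (iii) The fibre through $z$ is $L_1(z)\cap U$, and it is conformal to
$\R^p$. Either all the leaves $L_1(z)$, $z\in U$, are planes contained in $U$,
or all are spheres with exactly one point outside $U$.
\end{prop}
\Pf {\it Step 1: propagation.} Let $\ga$ start at $z\in U$. Suppose that
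$\delta_1$ avoids $r(z)$ and that the pair $(o_1,\phi_z\delta_2)$ is realized by
a path $\beta$ from $\phi(z)$. The developments of $f_k\ga$ converge to this
pair, so $f_k\ga\to\beta$ by (D2). By (\ref{transport}), $\ga$ lies in $U$ and
$$
\phi\circ\ga=\beta,\qquad r(\ga(1))=\tau_\ga r(z),\qquad
\phi_{\ga(1)}=\tau_\beta\,\phi_z\,\tau_\ga^{-1}.
$$
By (D1) this applies uniformly to all short geodesics from $z$, which proves
(i). It also shows that $r$ is smooth, that $\ker d\phi=E_1$, and that $d\phi$
maps $E_2$ conformally onto $E_2$ with factor $\mu$.

Lemma \ref{leaf} applies at each $z\in U$. By the above, the set $\iota(\A)$
lies in $U$ and $\phi$ is constant on it. If $L_1(z)$ is a sphere, its
remaining point is not in $U$, since $d(r,o_1)$ tends to zero there. Thus
$L_1(z)\cap U=\iota(\A)$.

{\it Step 2: lifting.} Let $\beta$ be any $E_2$-path from $\phi(z)$, with
developments $(o_1,\delta)$. Let $\ga$ be the maximal solution from $z$ for the
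pair $(o_1,\phi_z^{-1}\delta)$. By step 1, $\ga$ stays in $U$ and
$\phi\circ\ga=\beta$ as long as $\ga$ exists. Hence
$|\dot\ga|\leq|\dot\beta|/c_0$, and $\ga$ exists on the whole interval. We call
it the lift of $\beta$. It follows that $M=L_2(\phi(x))$. Since $\phi$ has
constant rank $q$, this leaf is an injectively immersed integral manifold, and
$\phi$ is a submersion onto it with the complete connection $E_2$. Therefore
$\phi$ is a fibre bundle.

{\it Step 3: points near $M$.} Let $z\in U$, and let $w_k\to w$ with
$d(\phi(z),w)<\ep_1$. Let $\beta_k$ be the $E_2$-part of the standard path from
$f_kz$ to $w_k$. It converges to the $E_2$-part $\beta$ of the standard path
from $\phi(z)$ to $w$. By (D2) and (D3), $f_k^{-1}\beta_k$ converges to the
lift $\ga$ of $\beta$ from $z$. The endpoints $z_k$ of $f_k^{-1}\beta_k$
therefore satisfy
\be
z_k\in L_1(f_k^{-1}w_k),\qquad z_k\to\ga(1)\in U.\label{near}
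\ee
The same holds along any subsequence.

{\it Step 4: compactness and fibres.} Take $w_k=f_kz'$, where $z'\in U$ and
$d(\phi(z),\phi(z'))<\ep_1$. For large $k$ we have $z_k\in L_1(z')\cap U$, so
$\phi(z_k)=\phi(z')$. In the limit, $\beta(1)=\phi(z')$. Thus the points of $M$
within distance $\ep_1$ of $\phi(z)$ are reached from it by short
$E_2$-geodesics, and so lie in a compact disc of $M$. Finitely many such discs
cover $M$, which proves (ii).

If $\phi(z)=\phi(z')$, then $\beta$ is constant and $z_k\to z$ inside the level
set of $\phi$ through $z$. Near $z$ this level set is contained in $L_1(z)$.
Hence $L_1(z)=L_1(z')$, which identifies the fibres. Finally, lifts of a path
of length $l$ have length at most $l/c_0$. By (\ref{slide}), any two fibres are
bi-Lipschitz equivalent. So all of them have finite diameter or none has, and
lemma \ref{leaf}(iii) completes the proof.\QED

\subsection{M\"obius bundles}
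\begin{prop}\label{bundle}
If type $\tT$ occurs then, up to interchanging the projectors, $V$ is a special
M\"obius bundle.
\end{prop}
\Pf We may assume that $(\tT,\tB)$ occurs. Lemma \ref{move} gives a sequence
$(f_k,x)$ of type $(\tC,\tB)$ with $d(r_1,o_1)<\ep_0$. By lemma \ref{leaf} and
proposition \ref{basin}, all the leaves $L_1(z)$, $z\in U$, are spheres. Along
a local section of $\phi$, their parametrizations $\iota$ vary continuously by
(D2) and have disjoint images. The union of these spheres is therefore open, by
invariance of domain, and compact, because $M$ is. So it is $V$, and $U$ is
dense. Hence $E_1$ is integrable, with compact simply connected leaves. By
Reeb's local stability theorem, $\phi$ extends to a smooth fibre bundle
$\pi:V\to M$. It is conformal on $E_2$ by continuity.

Define conformal diffeomorphisms of $M$ by $\bar f_k\circ\pi=\pi\circ f_k$. They
converge in $C^1$ to $\bar f=\pi|_M$. This is a local diffeomorphism, since $M$
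is tangent to $E_2$. It is thus a covering homotopic to a diffeomorphism, and
so a diffeomorphism.

We next show that $\sigma_1=0$. Let $F=\R^p\cup\{\infty\}$ be a fibre, with
$F\cap U=\R^p$, and let $Y$ be the horizontal lift along $F$ of a vector
tangent to the base. On compact subsets of $\R^p$, the vectors $df_kY$ converge
to a single vector. In a stereographic chart centred at the attracting point,
the M\"obius maps $m_k$ have poles tending to $\infty$. By (\ref{transport}),
the differentials of $f_k|_{\R^p}$, divided by their norms, therefore converge
along a subsequence to a linear isometry independent of the point. The identity
$$
\sigma_1(Y)=df_k^{-1}\circ\sigma_1(df_kY)\circ df_k
$$
now shows that $\sigma_1(Y)$ is a constant symmetric trace-free matrix $\Sigma$
on $\R^p$. In the inverted chart $\eta=\zeta/|\zeta|^2$ it reads
$J_\eta\Sigma J_\eta$, where $J_\eta$ is the reflection in $\eta^\perp$. By
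continuity at $\eta=0$, this matrix does not depend on $\eta$. Taking for
$\eta$ an eigenvector, we see that it equals $\Sigma$. So $\Sigma$ commutes
with all reflections, and it vanishes. By (\ref{slide}), horizontal transport
is conformal, and $V$ is a M\"obius bundle.

Let $H$ be its holonomy group at $F=\pi^{-1}(b)$. Horizontal transport
preserves $U$, so the elements of $H$ are similarities $h(\zeta)=A_h\zeta+b_h$.
Let $F'=\pi^{-1}(\bar f(b))$. Let $n_k:F\to F'$ be $f_k$ followed by transport
along the short geodesic from $\bar f_k(b)$ to $\bar f(b)$. If $h$ is the
holonomy of a loop $\ga$, then $n_khn_k^{-1}$ converges to the holonomy of
$\bar f\ga$. Since $\bar f$ is a diffeomorphism, these limits form the whole
holonomy group $H'$ at $F'$.

The sequence $n_k$ has repelling point $\infty$. By the Iwasawa decomposition,
and after passing to a subsequence, $n_k=\kappa_ks_k$, where $\kappa_k$
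converges and
$$
s_k(\zeta)=(\zeta-\zeta_k)/t_k,\qquad t_k>0,\qquad |\zeta_k|+t_k\to\infty.
$$
Hence, for each $h\in H$, the maps
\be
s_khs_k^{-1}(\zeta)=A_h\zeta+t_k^{-1}\left(b_h+(A_h-1)\zeta_k\right)
\label{conj}
\ee
converge. If the $A_h$ fix a common vector $v\neq0$, then $H$ commutes with the
translations along $v$. Otherwise finitely many of the $A_h$ have no common
fixed vector, and (\ref{conj}) gives $|\zeta_k|\leq C(1+t_k)$. Then
$t_k\to\infty$, and we may assume that $\zeta_k/t_k\to w$. All the limits of
(\ref{conj}) fix $-w$ and $\infty$. So $H'$ fixes two points, and it commutes
with the dilations which fix them. In both cases the bundle is special.\QED

\subsection{Hopf manifolds}
\begin{prop}\label{hopf}
If type $(\tC,\tB)$ occurs and type $\tT$ does not, then $V$ is a Hopf
manifold.
\end{prop}
\Pf We keep the notation of proposition \ref{basin}. By lemma \ref{leaf}, $U$
is a union of $E_1$-leaves which are planes, and $d(r,o_1)\geq\ep_0$ on $U$.

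{\it Step 1: $\mu$ tends to infinity at the boundary of $U$.} Suppose that
$z_l\in U$ converges to a point outside $U$ and that $\mu(z_l)$ is bounded.
Choose $k_l$ so large that $\la_1(f_{k_l},z_l)\to0$ and that
$m_2(f_{k_l},z_l)\circ\phi_{z_l}^{-1}$ is 2-bi-Lipschitz. The first type of
$(f_{k_l},z_l)$ is $\tC$. The second is not $\tX$, because $\la_2$ is bounded,
and it is neither $\tC$ nor $\tT$ by assumption. So it is $\tB$, and the
$\phi_{z_l}$ are uniformly Lipschitz along a subsequence. By proposition
\ref{basin}(i), $U$ contains balls of a fixed radius about these $z_l$. This is
a contradiction.

{\it Step 2: we may assume that $f_k(U)=U\supset M$.} Let $O$ be the
$\ep_1/2$-neighbourhood of $M$. Then $O\subset f_k(U)$ for large $k$. Otherwise
there would be, along a subsequence, convergent points
$w_k\in O\setminus f_k(U)$. By (\ref{near}), the leaf of $f_k^{-1}w_k$ would
meet $U$, and so lie in $U$, which is absurd. Now choose a compact set
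$K\subset U$ with $\phi(K)=M$. For large $k$ we have $f_k(K)\subset O$. Hence,
for all $k$ from some $k_0$ on, $f_k(U)$ is the union of the $E_1$-leaves which
meet $O$. Replacing $f_k$ by $f_{k_0}^{-1}f_k$, and accordingly $\phi$ and $M$,
gives the claim.

Define $\bar f_k$ on $M$ by $\bar f_k\circ\phi=\phi\circ f_k$. As in the
previous proof, these conformal diffeomorphisms converge in $C^1$ to $\phi|_M$,
which is a diffeomorphism. So $M$ is a horizontal section of $\phi$.

{\it Step 3: the inverse sequence contracts $E_2$.} Let $z\in U\setminus M$.
The points $f_k^{-1}z$ leave every compact subset of $U$, because $f_k$ pushes
such subsets towards $M$. Differentiating $\bar f_k\circ\phi=\phi\circ f_k$ and
using step 1, we obtain
$$
\la_2(f_k^{-1},z)\leq C\,\frac{\mu(z)}{\mu(f_k^{-1}z)}\to0 .
$$
By (\ref{lower}), $\la_1(f_k^{-1},z)\geq c_0$ for large $k$. Since $\tT$ does
not occur, lemma \ref{leaf} shows that $L_2(z)$ is a plane. By (\ref{weights}),
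$\omega_2$ and $\sigma_1$ vanish on $U\setminus M$, and hence on $U$. The
connection $E_2$ is therefore flat, and its transports are similarities of
$\R^p$ which preserve the section $M$. With $\Gamma=\pi_1(M)$, we obtain a
homomorphism $\rho_1:\Gamma\to CO(p)$ and a bi-conformal covering
$$
\Psi:\R^p\times\widetilde M\to U
$$
whose deck transformations are $(v,y)\mapsto(\rho_1(\alpha)v,\alpha y)$,
$\alpha\in\Gamma$.

{\it Step 4: the group $\Gamma$.} For $v\neq0$, the set
$\Psi(\{v\}\times\widetilde M)$ is a connected component of $L_v\cap U$, where
$L_v$ is an $E_2$-leaf conformal to $\R^q$. Thus $M$ is conformally flat. Fix a
developing map $D:\widetilde M\to S^q$, with image $\Omega$ and holonomy
$\rho_2$. By Liouville's theorem, each $L_v$ can be identified with
$S^q\setminus\{s_v\}$, for some point $s_v$, so that $\Psi(v,\cdot)=D$. The
fibres of $D$ are then the orbits of the stabilizer of $v$, and this stabilizer
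equals $\ker\rho_2$. Hence $\rho_2(\Gamma)$ acts properly discontinuously and
cocompactly on $\Omega\neq S^q$. It is an infinite discrete group. By
cocompactness, its limit set $\Lambda$ is $\partial\Omega$.

We claim that, for $\alpha\in\Gamma$ and $y\in\widetilde M$,
\be
\rho_2(\alpha)^lD(y)\to\eta\in\Lambda\setminus\{s_v\}\quad\Longrightarrow\quad
\rho_1(\alpha)\mbox{ is a contraction}.\label{key}
\ee
Indeed, $\eta$ is a point of $L_v$ on the boundary of a component of
$L_v\cap U$, so it is not in $U$. The points
$\Psi(v,\alpha^ly)=\Psi(\rho_1(\alpha)^{-l}v,y)$ converge to it. Hence
$|\rho_1(\alpha)^{-l}v|\to\infty$, as claimed.

The maps $\rho_1(\alpha)$ and $\rho_1(\alpha^{-1})$ cannot both be
contractions. By (\ref{key}), every loxodromic element of $\rho_2(\Gamma)$
fixes $s_v$. A discrete group with more than two limit points contains two
loxodromic elements without common fixed point \cite{RAT}. So $\Lambda$ has one
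or two points, $\Omega=S^q\setminus\Lambda$, and $s_v\in\Lambda$.

If $\Lambda$ were a single point, every $L_v$ would lie in $U$. Then $U$ would
be a union of leaves of both kinds, and so equal to $V$. But $U$ is not
compact. We may therefore take $\Lambda=\{0,\infty\}$, with $s_v=\infty$ for
one value of $v$. Since $\R^q\setminus\{0\}$ is simply connected, $D$
identifies it with $\widetilde M$, and $\rho_2$ is injective. Choose $\alpha_0$
such that $\rho_2(\alpha_0)$ is a linear contraction. By (\ref{key}),
$\rho_1(\alpha_0)$ is a contraction too. Applying (\ref{key}) to
$\alpha_0^{-1}$, we find that $s_v=\infty$ for every $v\neq0$. If some
$\rho_2(\alpha)$ interchanged $0$ and $\infty$, then (\ref{key}) would make
$\rho_1(\alpha\alpha_0^{-1}\alpha^{-1})$ a contraction, which it is not. Thus
$\Gamma$ is a subgroup of $CO(p)\times CO(q)$ containing the contraction
$\alpha_0$.

{\it Step 5: extension of $\Psi$.} For $v\neq0$, the map $\Psi(v,\cdot)$ extends
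to a conformal diffeomorphism $\R^q\to L_v$. This defines $\Psi$ on
$\R^n\setminus\{0\}$. Fix $y_0\neq0$. Up to a M\"obius map determined by its
germ at $y_0$, $\Psi(v,\cdot)$ is the map $\iota$ of lemma \ref{leaf} based at
$\Psi(v,y_0)$. So the extension is smooth, by (D2). By continuity it is
$\Gamma$-invariant and $\partial_v\Psi$ takes values in $E_1$. By
(\ref{slide}), $\partial_v\Psi$ remains injective at $y=0$. Hence $\Psi$ is a
bi-conformal local diffeomorphism. It factors through the closed manifold
$(\R^n\setminus\{0\})/\langle\alpha_0\rangle$, so it is the universal covering
of $V$. Its fibres over $U$ are the orbits of $\Gamma$, and therefore its deck
group is $\Gamma$.\QED

\section{Hyperbolic bi-conformal transformations}
\label{hyperbolic}
In the remaining case we study the point missed by the development of each
leaf. This device comes from the theory of holomorphic and quasiconformal
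Anosov systems \cite{GHYS,KS}. The argument below does not need transitivity.

\begin{prop}\label{anosov}
If $G$ is not compact and only the types $(\tB,\tB)$, $(\tC,\tX)$ and
$(\tX,\tC)$ occur, then $V$ is a flat Anosov manifold.
\end{prop}
\Pf Let $f_k$ leave every compact subset of $G$. By proposition
\ref{cartan}(iii), type $(\tB,\tB)$ does not occur along it for any base
points. So for large $k$, at every point, one of the $\la_i(f_k,\cdot)$ is less
than $1/2$ and the other is greater than $2$. Since $V$ is connected, $f_k$ or
its inverse is an element $f$ with $\la_1<1/2$ and $\la_2>2$ everywhere. Thus
$f$ is an Anosov diffeomorphism.

Applying (\ref{weights}) to the powers of $f$ and $f^{-1}$ gives
$\omega_i=\sigma_i=0$. So $V$ is locally a product of two conformal manifolds.
By lemma \ref{leaf}, all leaves of both kinds are planes. Liouville's theorem
then gives a bi-conformal local diffeomorphism
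$$
D=(D_1,D_2):\widetilde V\to S^p\times S^q,
$$
under which bi-conformal maps of $\widetilde V$ correspond to pairs of M\"obius
maps. For $z\in\widetilde V$, $D_i$ maps $L_i(z)$ diffeomorphically onto the
complement of a point $s_i(z)$, and $D_j$ is constant on $L_i(z)$. Since $D$ is
injective on each compact ball of a leaf, it is injective on a neighbourhood of
that ball. It follows that $s_i$ is continuous, and that the inverse of
$D|_{L_i(z)}$ depends continuously on $z$.

Fix $z$, and choose coordinates with $D(z)=(0,0)$ and $s_1(z)=s_2(z)=\infty$.
We identify $L_1(z)$ with $\R^p\times\{0\}$ and $L_2(z)$ with
$\{0\}\times\R^q$, and we put $h_1(y)=s_1(0,y)$ and $h_2(x)=s_2(x,0)$. The
$E_1$-leaves through $L_2(z)$ and the $E_2$-leaves through $L_1(z)$ define
continuous sections $\psi_1$ and $\psi_2$ of $D$, over the open sets
$$
\Omega_1=\{(x,y):y\in\R^q,\ x\neq h_1(y)\},\qquad
\Omega_2=\{(x,y):x\in\R^p,\ y\neq h_2(x)\}.
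$$
Let $Z_i=\R^n\setminus\Omega_i$. These sets are closed in $\R^n$ and are graphs
of continuous maps, so they have topological dimension at most $n-3$. Closed
sets of dimension at most $n-2$ do not separate $\R^n$ \cite[chapter IV]{HW}.
Hence $\Omega_1\cap\Omega_2=\R^n\setminus(Z_1\cup Z_2)$ is connected. The two
sections agree at the origin, so they agree on $\Omega_1\cap\Omega_2$.

Suppose that $(x,y)\in Z_1\setminus Z_2$. For $x'\neq x$ close to $x$, the point
$\psi_2(x',y)=\psi_1(x',y)$ lies on the $E_1$-leaf of $(0,y)$. The points
$\psi_2(x',y)$ and $\psi_2(x,y)$ lie on the same $E_1$-leaf. So $D_1$ takes the
omitted value $x=h_1(y)$ on the leaf of $(0,y)$, which is impossible. By
symmetry,
\be
Z_1=Z_2.\label{graphs}
\ee

This has two consequences. First, $s_1$ is constant on $L_2(z)$ if and only if
$s_2$ is constant on $L_1(z)$. The set of points $z$ with this property is a
union of leaves of both kinds, so it is empty or equal to $\widetilde V$.
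Second, on $L_1(z)$ the map $s_2$ takes each value other than $s_2(z)$ at most
once. By moving $z$ along the leaf, we see that $s_2|_{L_1(z)}$ is either
constant or injective.

Suppose that it is injective for every $z$. By the Anosov closing lemma
\cite{KH}, $f$ has a periodic point. Choose $z$ above it, and a lift $\tilde f$
of a positive power of $f$ which fixes $z$. In our coordinates $\tilde f$
corresponds to a pair $(A,B)$ of linear similarities, with $A$ contracting and
$B$ expanding. Since $h_2(x)\neq\infty$ for $x\neq0$, the set
$\psi_2((\R^p\setminus\{0\})\times\{\infty\})$ is defined. It is connected and
$\tilde f$-invariant, so it lies in one invariant $E_1$-leaf. This leaf is
complete, and $\tilde f$ contracts it. Hence the points $\psi_2(A^kx,\infty)$
converge to a fixed point $w$ of $\tilde f$, with $D(w)=(0,\infty)$. But $B$ is
contracting at $\infty$, whereas $\tilde f$ expands $E_2$ at $w$. This is a
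contradiction.

Therefore $Z_1=Z_2=\emptyset$, and $\psi_1=\psi_2$ is defined on $\R^n$. Its
image is a union of leaves of both kinds, so $D$ identifies $\widetilde V$ with
$\R^p\times\R^q$. Deck transformations and lifts of $f$ are pairs of
similarities. The leaves in $V$ are simply connected, so no nontrivial deck
transformation preserves a leaf. Neither of its components can then have a
fixed point, and so both are isometries.\QED

\noindent{\bf End of the proof of theorem \ref{main}:}\hspace{3mm} Suppose that
$G$ is not compact. If $(\tC,\tC)$ or its inverse $(\tX,\tX)$ occurs, theorem
\ref{product} shows that $V$ is $S^p\times S^q$, which is a special M\"obius
bundle. Otherwise, if $\tT$ occurs, proposition \ref{bundle} applies.
Otherwise, if some sequence has exactly one type $\tB$, proposition \ref{hopf}
applies after inverting the sequence and interchanging the projectors as
needed. The only case left is that of proposition \ref{anosov}.\QED

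\noindent{\bf Remark.} In all three families both shears vanish, and at least
one distribution is integrable. Hence $G$ is compact as soon as a shear is
nonzero at one point, or neither distribution is integrable.

\section{Bi-conformal vector fields}
\label{fields}
A vector field $\xi$ is bi-conformal if $\pounds_\xi\Pp\propto\Pp$ and
$\pounds_\xi\Pq\propto\Pq$. Since $V$ is closed, these fields form the Lie
algebra ${\cal G}$ of $G$. The families below are understood up to
interchanging the projectors.

\begin{coro}\label{killing}
There is a rescaled metric for which every bi-conformal vector field is a
Killing vector if and only if $V$ is neither a special M\"obius bundle nor a
Hopf manifold.
\end{coro}
\Pf The flows given in section \ref{essential} exclude these two families. By
theorem \ref{main}, it remains to consider flat Anosov manifolds. The lift of a
bi-conformal vector field to $\R^p\times\R^q$ is a sum of conformal Killing
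vectors of the factors. It is polynomial and, by Bieberbach's theorem,
periodic. So it is constant, and it is a Killing vector of the flat metric.\QED

\begin{coro}
Let $N$ be given by (\ref{N}). If $\dim{\cal G}>N-n-2$, then $V$ is a special
M\"obius bundle. If $\dim{\cal G}=N$, then $V$ is bi-conformally equivalent to
$S^p\times S^q$.
\end{coro}
\Pf A Killing vector which preserves $E_1$ and $E_2$ and vanishes at a point is
determined by an element of ${\mathfrak{so}}(p)\oplus{\mathfrak{so}}(q)$. So the
Killing vectors preserving the splitting span at most
$\frac12p(p+1)+\frac12q(q+1)=N-n-2$ dimensions. On a Hopf manifold, a
bi-conformal vector field lifts to a sum of conformal Killing vectors commuting
with a linear contraction. It is therefore linear, and
$\dim{\cal G}\leq N-2n$. The first statement now follows from corollary
\ref{killing}.

The Cartan bundle has dimension $N$. If $\dim{\cal G}=N$, the orbits of $G$ in
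it are open and closed. The stabilizer of a point of $V$ then contains the
identity component of the isotropy group of the model. So type $(\tC,\tC)$
occurs, and theorem \ref{product} applies.\QED

\section{Examples}
\label{examples}
{\bf Example 1.} Let $(B,{\bf b})$ be any closed Riemannian $q$-manifold and
$\theta$ any 1-form on it. Let $s_{\alpha\beta}$ be the round metric of $S^p$,
and let $\xi$ generate the dilations, or a group of translations, in a
stereographic chart. On $S^p\times B$ put
$$
\Pp=s_{\alpha\beta}(dx^\alpha-\xi^\alpha\theta)(dx^\beta-\xi^\beta\theta),
\qquad\Pq={\bf b}.
$$
This is a special M\"obius bundle. The field $\xi$ is bi-conformal, and no
rescaling makes it a Killing vector. Since
$\omega_2=\pm d\theta\otimes\xi$, the metric is not locally a double-twisted
product unless $\theta$ is closed. In contrast with conformal geometry, an
essential group therefore does not force the space to be locally maximal.

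\medskip
\noindent{\bf Example 2.} Flat Anosov manifolds exist only for special ranks.
The reason is an arithmetic fact about algebraic units whose conjugates lie on
two circles, which were described in \cite{DS}. We include the short argument
needed here.

\begin{prop}
Flat Anosov manifolds with ranks $p$ and $q$ exist if and only if $p=q$, $p=2q$
or $q=2p$.
\end{prop}
\Pf For existence, take on a torus a direct sum of copies of the companion
matrix of $t^2-3t+1$, or of $t^3-t-1$. For a suitable flat metric, it acts by
similarities on its stable and unstable subspaces.

Conversely, the linear part of the Anosov map preserves the lattice of
translations of $\Gamma$. Its eigenvalues are algebraic units, and they are
permuted by Galois conjugation. For some $t\neq0$, $p$ of them have modulus
$e^{-qt}$ and $q$ have modulus $e^{pt}$. Let $\alpha$ be of the first kind and
$\beta$ of the second, so that $(\alpha\bar\alpha)^p(\beta\bar\beta)^q=1$. As
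$\alpha$ is a unit, some Galois automorphism sends it to an eigenvalue of the
second kind. Applying it to the relation and taking logarithms of moduli gives
$pu+qv=0$, with $u\in\{2p,p-q\}$ and $v\in\{2p,p-q,-2q\}$. If $p>q$, this forces
$v=-2q$ and $u=p-q$, and so $p=2q$. The case $q>p$ is symmetric.\QED

\noindent{\bf Example 3.} No classification of this kind holds for a projector
of rank one. Let $V$ be any closed manifold of dimension $n\geq4$ with zero
Euler characteristic, and let $W$ be the boundary of a copy of
$S^1\times D^{n-1}$ embedded in a ball. Both sides of $W$ have zero Euler
characteristic, so $V$ carries a nowhere vanishing vector field $u$ transverse
to $W$. In a collar $(-1,1)\times W$ we can write $u=\partial_t$, after
multiplying $u$ by a constant. Choose a Riemannian metric which is a product on
the collar, and let $\Pp$ be the projector onto $u$. Every compactly supported
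diffeomorphism of $(-1,1)$ then defines a bi-conformal transformation, equal to
the identity outside the collar. These transformations form an essential group.
The same is true for the Lorentzian metric $\Pp-\Pq$.

\end{document}
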